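# Counting least-area surfaces in a product of surfaces: arbitrary metrics and a power saving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lowe, Marques and Neves found the asymptotic number of genus $k$ Lagrangian surface subgroups of area at most $A$ in $\Sigma\times\Sigma$, for products of nonpositively curved metrics. We prove an asymptotic formula for every Riemannian metric on $\Sigma\times\Sigma$, with no curvature or product assumption. The formula has a power-saving error term whose exponent depends only on $k$. Its leading constant is expressed through a new continuous bilinear pairing on geodesic currents, the stable area.

## 1. Introduction

Let $\Sigma$ and $S$ be closed oriented surfaces of genera $g\ge2$ and $k\ge2$, and put $N=6k-6$. Following [LMN], let $\mathcal L^*(k)$ be the set of conjugacy classes of subgroups of $\pi_1(\Sigma\times\Sigma)$ represented by $\pi_1$-injective maps $S\to\Sigma\times\Sigma$ whose two components have the same degree. This set is empty unless $g-1$ divides $k-1$, which we assume.

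For a Riemannian metric $h$ on $\Sigma\times\Sigma$, let $\operatorname{area}_h(\Pi)$ be the infimum of the areas of maps representing $\Pi$. It is attained by a branched minimal immersion [SY]. Put
$$n_h(A)=\#\{\Pi\in\mathcal L^*(k):\operatorname{area}_h(\Pi)\le A\}.$$

### Previous results

Lowe, Marques and Neves [LMN, Theorem 1.4] proved that if $h=\sigma\oplus\rho$ with $\sigma,\rho$ nonpositively curved, then
$$\lim_{A\to\infty}\frac{n_h(A)}{A^N}=\sum_{p_1,p_2\in C_g(k)}\frac{B(p_1^*\sigma)\,B(p_2^*\rho)}{|\mathrm{Deck}(p_1)|\,|\mathrm{Deck}(p_2)|\,b_k}.\tag{1.1}$$
Here $C_g(k)$ is the set of equivalence classes of covers $S\to\Sigma$. The Mirzakhani function is $B(\sigma)=m_{Th}\{\lambda\in\mathcal{ML}:\ell_\sigma(\lambda)\le1\}$, where $m_{Th}$ is Thurston measure, and $b_k$ is its integral over moduli space. We use the normalizations of [LMN].

To my knowledge, (1.1) is the best previous result. Its proof compares area with the intersection number of the Liouville currents of the two factors, and then applies the counting theorem of Rafi and Souto [RS], which builds on Mirzakhani [M]. That comparison is unavailable for a metric that is not a product.

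More is known for closed curves on a surface. Erlandsson, Parlier and Souto [EPS] count them for arbitrary metrics. Arana-Herrera [AH3] obtains a power saving for filling curves in negative curvature.

### New results

**Theorem A.** There is $\kappa=\kappa(k)>0$ such that, for every Riemannian metric $h$ on $\Sigma\times\Sigma$,
$$n_h(A)=c_k(h)\,A^{6k-6}+O_{h,k}\big(A^{6k-6-\kappa}\big)\qquad(A\ge1).$$
The constant $c_k(h)>0$ is given by (1.3) below.

Let $\mathcal C$ be the space of geodesic currents on $S$. For closed curves $\alpha,\beta$, let $\operatorname{area}_h(\alpha\times\beta)$ be the infimum of the areas of tori homotopic to $\alpha\times\beta$.

**Theorem B.** For every Riemannian metric $h$ on $S\times S$ there is a unique continuous bilinear function $\mathcal A_h:\mathcal C\times\mathcal C\to[0,\infty)$ such that
$$\mathcal A_h(\alpha,\beta)=\lim_{n\to\infty}n^{-2}\operatorname{area}_h(\alpha^n\times\beta^n)$$
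for all essential closed curves $\alpha,\beta$. It is positive on pairs of nonzero currents. If $h=\sigma\oplus\rho$, then $\mathcal A_h(\alpha,\beta)=\ell_\sigma(\alpha)\ell_\rho(\beta)$, where $\ell$ denotes stable length.

For a continuous homogeneous function $\ell$ on $\mathcal{ML}$ that is positive away from $0$, set
$$\mathcal B(h)=(m_{Th}\otimes m_{Th})\{(\lambda,\mu):\ \mathcal A_h(\lambda,\mu)\le\ell(\lambda)\le1\}.\tag{1.2}$$
We will see in §7 that this does not depend on $\ell$. The constant in Theorem A is
$$c_k(h)=\sum_{p_1,p_2\in C_g(k)}\frac{\mathcal B\big((p_1\times p_2)^*h\big)}{|\mathrm{Deck}(p_1)|\,|\mathrm{Deck}(p_2)|\,b_k}.\tag{1.3}$$

Taking $\ell=\ell_\sigma$ gives $\mathcal B(\sigma\oplus\rho)=B(\sigma)B(\rho)$. So Theorem A contains (1.1). It also gives a power saving in the count of minimal Lagrangians in a product of hyperbolic surfaces [LMN, Corollary 1.5]. For general $h$, the pairing $\mathcal A_h$ does not factor (Remark 3.3).

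The main step is an asymptotic formula for individual areas. Fix hyperbolic structures $X,Y$ on $S$ and any Riemannian metric $h$ on $X\times Y$. Regard a mapping class $\phi$ as a homotopy class of maps $X\to Y$. Let $a_h(\phi)$ be the infimum of the areas of maps homotopic to its graph.

The Teichmüller map in the class $\phi$ is $(x,y)\mapsto(e^rx,e^{-r}y)$ in the flat coordinates of unit-area quadratic differentials $q$ on $X$ and $q'$ on $Y$. Write $r=r(\phi)$. Let $\lambda_\phi$ be the vertical foliation of $q$ and $\mu_\phi$ the horizontal foliation of $q'$. We ignore the finitely many classes with $r=0$. A set of mapping classes is *sparse* if it has $O(e^{(N-\kappa)R})$ elements with $r\le R$, for some $\kappa=\kappa(k)>0$.

**Theorem C.** There is $\kappa=\kappa(k)>0$ such that, for all $\phi$ outside a sparse set,
$$a_h(\phi)=e^{r}\mathcal A_h(\lambda_\phi,\mu_\phi)+O\big(e^{(1-\kappa)r}\big).$$

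The graph of a Teichmüller map looks locally like a product of two geodesics. In §§3–4 we show that its least area can be computed one square at a time. The tool is a retraction onto a neighbourhood of a flat rectangle that contracts area exponentially. In §§5–6 we show that the squares equidistribute.

Averaging over cut-off levels, as in Lemma 3.1, is De Giorgi's device. The stability of area minimizers near flats is in the spirit of Kleiner and Lang [KL]. Section 5 uses an idea of Birman and Series [BS]. The passage from Theorem C to Theorem A follows the tracking method of [AH3].

## 2. Conventions and quoted results

From now on $h$ is a metric on $X\times Y$, except at the end of §7. We write $h_0$ for the hyperbolic product metric, and measure distances with it. Constants $C$ and implied constants depend only on $X,Y,h$. The metrics $h$ and $h_0$ are $C$-bi-Lipschitz. We use Lipschitz maps as competitors, which by approximation does not change the infima.

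Let $PX$ be the projectivized tangent bundle of $X$. A geodesic current $\alpha$ is a measure on $PX$ of mass $\ell_X(\alpha)$. Weighted closed geodesics are dense in $\mathcal C$, and the intersection form $i$ is continuous [Bo]. A geodesic segment $I\subset\tilde X$ also defines a measure $[I]$ on $PX$, by arclength. We write $\langle f,\alpha\rangle$ and $\langle f,I\rangle$ for the integrals of a function $f$.

**Coordinates on $\mathcal{ML}$** [FLP, PH]. Fix finitely many trivalent birecurrent train tracks that together carry all of $\mathcal{ML}$. Their train paths lift to embedded uniform quasi-geodesics. Fix also finitely many simple closed curves $\beta_j$ whose intersection numbers determine a measured lamination, and put
$$\|\nu-\nu'\|=\max_j|i(\nu,\beta_j)-i(\nu',\beta_j)|.$$

For each simple closed curve $\gamma$, the function $i(\gamma,\cdot)$ is piecewise linear, with finitely many pieces, in train track weights and in Dehn–Thurston coordinates. A homogeneous piecewise linear injection is bi-Lipschitz. Hence $\|\nu-\nu'\|$ is comparable to the distance in either coordinate system. We also use
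$$|i(\gamma,\nu)-i(\gamma,\nu')|\le C\ell_X(\gamma)\,\|\nu-\nu'\|\tag{2.1}$$
from [LS], and the fact that the square root $\sqrt{\operatorname{Ext}_X}$ of extremal length is Lipschitz [AH3, §4].

Let $\mathcal P_X=\{\nu\in\mathcal{ML}:\operatorname{Ext}_X(\nu)=1\}$, with the measure $m_X(U)=m_{Th}([0,1]\cdot U)$. It is bi-Lipschitz to the Dehn–Thurston unit sphere. Define $\mathcal P_Y$ and $m_Y$ similarly. Then $\lambda_\phi\in\mathcal P_X$ and $\mu_\phi\in\mathcal P_Y$.

The next two results hold with some $\kappa_0=\kappa_0(k)\in(0,1)$.

**Bisector counting** ([AH1, §10], the effective form of [ABEM, Theorem 2.10]). There is $c_*>0$ such that, for every Lipschitz function $\chi$ on $\mathcal P_X\times\mathcal P_Y$,
$$\sum_{r(\phi)\le R}\chi(\lambda_\phi,\mu_\phi)=c_*e^{NR}\int\chi\,dm_X\,dm_Y+O\big((\|\chi\|_\infty+\operatorname{Lip}\chi)\,e^{(N-\kappa_0)R}\big).\tag{2.2}$$
In [AH1] this is proved, with a uniform error, for $\chi=1$ and for indicators of products of Dehn–Thurston cubes. The form (2.2) follows, after decreasing $\kappa_0$, by approximating $\chi$ by a step function on cubes whose side is a small power of $e^{-R}$.

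**Tracking** ([AH2, Theorem 1.1], with $X$ and $Y$ exchanged). For all $\phi$ outside a sparse set, all $j$ and all $\alpha\in\mathcal C$,
$$i(\phi\beta_j,\alpha)=e^r\,i(\beta_j,\lambda_\phi)\,i(\alpha,\mu_\phi)+O\big(\ell_Y(\alpha)\,e^{(1-\kappa_0)r}\big).\tag{2.3}$$
In the cited statement the sparse set is independent of $\alpha$, while the implied constant depends on $\alpha$. The linear dependence in (2.3) follows from the uniform boundedness principle. Indeed, the errors divided by $e^{(1-\kappa_0)r}$ are bounded linear functionals on the Banach space of finite signed flow-invariant measures on $PY$. They are pointwise bounded, because each such measure is a difference of two currents.

**A lower bound.** Let $\mu^0_\phi$ be the horizontal foliation of $q$, so that $\phi\mu^0_\phi=e^r\mu_\phi$. By compactness, $i(\mu_\phi^0,\cdot)\le C\ell_X$ on $\mathcal C$. By [LMN, Proposition 4.2], $a_{h_0}(\phi)\ge\ell_X(\phi^{-1}\mathrm{Liou}_Y)$, where $\mathrm{Liou}_Y$ is the Liouville current. The right side is at least $C^{-1}\ell_Y(\phi\mu^0_\phi)$. Therefore
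$$a_h(\phi)\ge e^{r(\phi)}/C\qquad\text{for every }\phi.\tag{2.4}$$

## 3. Filling rectangles

For geodesic segments $I\subset\tilde X$ and $J\subset\tilde Y$, let $F(I,J)$ be the infimum of the $h$-areas of discs in $\tilde X\times\tilde Y$ with boundary $\partial(I\times J)$. Projection to the convex set $I\times J$ shows that
$$|I||J|/C\le F(I,J)\le C|I||J|.\tag{3.1}$$
If the endpoints of $I'$ are within $d$ of those of $I$, then
$$|F(I,J)-F(I',J)|\le Cd\,(1+|J|).\tag{3.2}$$
Indeed, moving one endpoint changes the boundary loop by a strip of width at most $d$ and two hyperbolic triangles, each of area at most $d$. The same estimate holds with the factors exchanged.

Take Fermi coordinates about the lines containing $I$ and $J$, so that
$$h_0=\sum_{j=1}^2\big(ds_j^2+\cosh^2\!s_j\,dt_j^2\big).$$
Regard $Q=I\times J$ as a rectangle in the plane with coordinates $t=(t_1,t_2)$. Put $s=\max(|s_1|,|s_2|)$ and $b=\operatorname{dist}(t,\mathbb R^2\setminus Q)$. For $D\ge1$, define a function on $\tilde X\times\tilde Y$ by
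$$\omega_Q=\mathbf 1_{\{t\in Q\}}\;e^{-(s-D)_+}\Big(1+\frac{C}{D}+C\,\mathbf 1_{\{b\le D\}}\Big).$$

**Lemma 3.1 (localization).** For a suitable $C$, the following holds. Let $\iota:\Delta\to\tilde X\times\tilde Y$ be a Lipschitz disc such that $t\circ\iota|_{\partial\Delta}$ avoids the interior of $Q$ and winds $\pm1$ times around it. Then
$$F(I,J)\le\int_\Delta(\omega_Q\circ\iota)\,d\mathrm{area}_{\iota^*h}.$$

*Proof.* Fix $a\in[0,D]$ and put
$$u=\big(s-\min(a,b)\big)_+,\qquad \bar s_j=\operatorname{sgn}(s_j)\,(|s_j|-u)_+ .$$
Let $\bar t$ be the point of $Q$ nearest to $t$. Let $R_a$ be the self-map of $\tilde X\times\tilde Y$ with coordinates $(\bar t,\bar s_1,\bar s_2)$. It is $C$-Lipschitz, because $|\bar s_j|\le|s_j|$, $|d\bar t_j|\le|dt_j|$, and the functions $\bar s_j$ are $C$-Lipschitz.

If $t\notin\operatorname{int}Q$, then $b=0$ and $\bar s_1=\bar s_2=0$, so the image lies on the loop $\partial(I\times J)$. Thus $R_a\circ\iota$ maps $\partial\Delta$ to this loop with degree $\pm1$. Attaching an annulus of zero area gives $F(I,J)\le\operatorname{area}_h(R_a\circ\iota)$.

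We compare the area elements of $R_a\circ\iota$ and $\iota$. Lipschitz functions that agree on a set have the same differential almost everywhere on it, so we may argue case by case. Where $t\notin\operatorname{int}Q$, the new area element vanishes. Where $t\in\operatorname{int}Q$ and $u=0$, the two maps agree.

Now suppose that $t\in\operatorname{int}Q$ and $u>0$. We claim that the ratio of the area elements is at most $Ce^{-u}$. It suffices to find a unit vector $V$ tangent to the disc with $|dR_a(V)|\le Ce^{-u}$.

Say $s=|s_1|$. Then $|\bar s_1|=\min(a,b)$, so $|d\bar s_1(V)|\le|dt_1(V)|+|dt_2(V)|$. Moreover, whenever $|s_j|\ge u$,
$$|dt_j(V)|\le\cosh\bar s_j\,|dt_j(V)|\le\frac{\cosh(|s_j|-u)}{\cosh s_j}\le2e^{-u}.$$
This always applies to $j=1$. If $|s_2|>u$, it also applies to $j=2$, and we choose $V$ with $d\bar s_2(V)=0$. If $|s_2|\le u$, then $\bar s_2=0$, and we choose $V$ with $dt_2(V)=0$. In both cases all four components of $dR_a(V)$ are $O(e^{-u})$. This proves the claim.

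Finally, average over $a\in[0,D]$. Where $b>D$ we have $u=(s-a)_+$, so the mean ratio is at most
$$\mathbf 1_{\{s\le D\}}+\frac CD\int_0^{\min(s,D)}e^{-(s-a)}\,da\le\Big(1+\frac CD\Big)e^{-(s-D)_+}.$$
Where $b\le D$, we use $u\ge(s-D)_+$ to bound the ratio by $Ce^{-(s-D)_+}$. ∎

For $T\ge1$ and a tangent line $v$, let $I_v$ be the geodesic segment of length $T$ centred at, and tangent to, a lift of $v$. Define
$$f_T(v_1,v_2)=T^{-2}F(I_{v_1},I_{v_2})\qquad\text{on }PX\times PY.$$
By (3.1) and (3.2), $f_T$ is continuous and $1/C\le f_T\le C$.

**Proposition 3.2.** For all $I,J$ and all $T\ge1$,
$$\big|F(I,J)-\langle f_T,I\otimes J\rangle\big|\le CT^{-1/2}|I||J|+CT(|I|+|J|).$$

*Proof.* Let $E$ be the set of centres $z$ of coordinate squares $Q_z$ of side $T$ contained in $I\times J$. Its complement in $I\times J$ has area at most $T(|I|+|J|)$. So it suffices to compare $F(I,J)$ with $\int_Ef_T$.

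Cut $I\times J$ along a grid of mesh $T$. Replace each complete square by a nearly optimal filling, and leave the rest unchanged. Averaging over translates of the grid gives
$$F(I,J)\le\int_Ef_T+CT(|I|+|J|).$$

Conversely, any filling of $\partial(I\times J)$ satisfies the hypothesis of Lemma 3.1 for every $Q_z$ with $z\in E$. Take $D=\sqrt T$. At every point of $\tilde X\times\tilde Y$,
$$\int_E\omega_{Q_z}\,dz\le T^2(1+C/D)+CDT\le T^2(1+CT^{-1/2}).$$
Integrating the lemma over $E$ gives $\int_Ef_T\le(1+CT^{-1/2})F(I,J)$. ∎

*Proof of Theorem B.* Let $\alpha,\beta$ be closed geodesics, and let $I_n,J_n$ be segments lifting $\alpha^n,\beta^n$. By Proposition 3.2,
$$\limsup_{n\to\infty}\big|n^{-2}F(I_n,J_n)-\langle f_T,\alpha\otimes\beta\rangle\big|\le CT^{-1/2}\ell_X(\alpha)\ell_Y(\beta).$$
Hence $|\langle f_T-f_{T'},\alpha\otimes\beta\rangle|\le CT^{-1/2}\ell_X(\alpha)\ell_Y(\beta)$ for $T'\ge T$. By density, this holds for all currents.

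So $\langle f_T,\alpha\otimes\beta\rangle$ converges locally uniformly to a continuous bilinear function $\mathcal A_h$, comparable to $\ell_X\ell_Y$, and
$$\big|\mathcal A_h(\alpha,\beta)-\langle f_T,\alpha\otimes\beta\rangle\big|\le CT^{-1/2}\ell_X(\alpha)\ell_Y(\beta).\tag{3.3}$$
For closed geodesics we also get $n^{-2}F(I_n,J_n)\to\mathcal A_h(\alpha,\beta)$.

Clearly $\operatorname{area}_h(\alpha^n\times\beta^n)\le F(I_n,J_n)$. Conversely, take a torus of area $a$ in this class. Lift an $m\times m$ block of it, and join its boundary to $\partial(I_{mn}\times J_{mn})$ by the geodesic homotopy. This gives $F(I_{mn},J_{mn})\le m^2a+o(m^2)$, so $a\ge n^2\mathcal A_h(\alpha,\beta)$. The limit formula follows, and uniqueness follows from density.

Finally, let $h=\sigma\oplus\rho$, $I=[x,x']$ and $J=[y,y']$. The map $(d_\sigma(x,\cdot),d_\rho(y,\cdot))$ to $\mathbb R^2$ is $1$-Lipschitz, so a degree argument gives $F(I,J)\ge d_\sigma(x,x')d_\rho(y,y')$. For the reverse inequality, take a product of minimizing geodesics and correct its four sides by discs lying in slices. By the linear isoperimetric inequality in $\mathbb H^2$, these discs have area $O(|I|+|J|)$. Thus $\mathcal A_h=\ell_\sigma\ell_\rho$. ∎

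**Remark 3.3.** Choose disjoint simple closed geodesics $\alpha_1,\alpha_2$ on $X$ and $\gamma_1,\gamma_2$ on $Y$. Let $h=e^{2\chi}h_0$, where $\chi\ge0$ is positive on $\alpha_1\times\gamma_1$ and vanishes on the other three tori $\alpha_i\times\gamma_j$. On those three pairs, $\mathcal A_h=\ell_X\ell_Y$. Projection to a flat covering $\alpha_1\times\gamma_1$ has Jacobian at most $e^{-2\chi}/(\cosh s_1\cosh s_2)$, whose supremum is less than $1$. Hence $\mathcal A_h(\alpha_1,\gamma_1)>\ell_X(\alpha_1)\ell_Y(\gamma_1)$. So $\mathcal A_h$ is not a product of two functions, even on $\mathcal{ML}\times\mathcal{ML}$.

## 4. The graph of a Teichmüller map

Fix $\phi$, and write $\lambda=\lambda_\phi$ and $\mu=\mu_\phi$. Let $Z$ be the flat surface obtained from $(X,q)$ by stretching horizontally by $e^r$. It has area $e^r$. In its flat coordinates, the natural maps to $(X,q)$ and $(Y,q')$ are
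$$(x,y)\mapsto(e^{-r}x,y),\qquad(x,y)\mapsto(x,e^{-r}y).$$
Both maps are $1$-Lipschitz and affine, so they preserve unparametrized geodesics. It follows that $d_Z\le d_q+d_{q'}$ on universal covers.

Unit-area differentials on $X$ form a compact set. So the identity $(\tilde X,d_q)\to\tilde X$ is a quasi-isometry with uniform constants. It is within distance $C$ of an equivariant $C$-Lipschitz map. For example, fix $o\in\tilde X$ and a large constant $R_0$, and send $x$ to the normalization of $\sum_{\gamma\in\pi_1X}(R_0-d_q(x,\gamma o))_+\,\gamma o$ in the hyperboloid model.

Doing the same for $Y$, we obtain an equivariant $C$-Lipschitz map
$$G=(G_1,G_2):\tilde Z\to\tilde X\times\tilde Y$$
in the class of the graph of $\phi$, with
$$d_Z(z,z')\le C\,d(Gz,Gz')+C.\tag{4.1}$$
By the Morse lemma, each $G_j$ sends a geodesic of $\tilde Z$ to within Hausdorff distance $C$ of the hyperbolic geodesic with the same ends.

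We only consider points $z$ whose vertical and horizontal leaves are nonsingular. They have full measure. Let $z_y$ be the point at signed distance $y$ from $z$ on its vertical leaf. The path $y\mapsto G_1(z_y)$ is a uniform quasi-geodesic following a leaf $\lambda_z$ of the lifted geodesic lamination $\lambda$. Let $\pi(y)\in\lambda_z\cong\mathbb R$ be its nearest-point projection. For $W$ larger than a constant, put
$$I_z^W=[\pi(-W/2),\pi(W/2)]\subset\lambda_z.$$
Define $J_z^W\subset\mu_z$ in the same way, using the horizontal leaf and $G_2$. Both segments have length comparable to $W$.

For each $t\in\lambda_z$, telescoping gives
$$\int_{\mathbb R}\big(\mathbf 1_{\{\pi(y+W/2)>t\}}-\mathbf 1_{\{\pi(y-W/2)>t\}}\big)\,dy=W.$$
So the segments $I^W_{z_y}$ cover $\lambda_z$ with constant multiplicity $W$. The transverse measures $|dx|$ and $|dy|$ on $Z$ correspond to $e^r\lambda$ and $e^r\mu$. Therefore
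$$\int_Z[I_z^W]\,dz=We^r\lambda,\qquad\int_Z[J_z^W]\,dz=We^r\mu.\tag{4.2}$$
Now restrict to $|y|\le L/2$, where $L\ge W$. The multiplicity is then $W$ on $I_z^L$ and $0$ off it, except within $O(W)$ of its ends. So, in total variation,
$$\int_{-L/2}^{L/2}[I^W_{z_y}]\,dy=W[I_z^L]+O(W^2).\tag{4.3}$$

We abbreviate $I_z=I_z^W$ and $J_z=J_z^W$.

**Proposition 4.1.** There is a constant $W_0$ such that, if $W\ge W_0$, $W^5\le e^r$ and $\operatorname{sys}(Z)\ge W^2$, then
$$a_h(\phi)=W^{-2}\int_ZF(I_z,J_z)\,dz+O(W^{-1/2}e^r).$$

*Proof.* **Step 1: geometry of $Z$.** A ball in $\tilde Z$ of radius $R\le W^2/3$ embeds in $Z$. All cone angles exceed $2\pi$, and their total excess in $Z$ is $4\pi(k-1)$. By Gauss–Bonnet, the area of such a ball lies between $\pi R^2$ and $CR^2$.

Choose a maximal $W^2/100$-separated net in $Z$. Each point of the lifted net has at most $C$ others within distance $3W^2/100$. Following chains of such neighbours gives
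$$\operatorname{area}B_{\tilde Z}(z,R)\le CW^4e^{CR/W^2}\qquad\text{for all }R.\tag{4.4}$$

Let $K$ be a large constant, fixed in Step 3. Write $\square_z$ and $K\square_z$ for the coordinate squares of sides $W$ and $KW$ centred at $z$, when these contain no cone point. In coordinates centred at $z$, put
$$G^z(x,y)=\big(\operatorname{proj}_{\lambda_z}G_1(0,y),\ \operatorname{proj}_{\mu_z}G_2(x,0)\big).$$
We may assume $KWe^{-r}\le1$. Then, on these squares,
$$d(G,G^z)\le C,\tag{4.5}$$
with $C$ independent of $K$. With $Q_z=I_z\times J_z$, we have $G^z(\square_z)\supset Q_z$ and $G^z(\partial\square_z)\supset\partial Q_z$.

**Step 2: the upper bound.** By (4.5), the geodesic homotopy from $G|_{\partial\square_z}$ to $G^z|_{\partial\square_z}$ has area $O(W)$. The latter loop is homotopic to $\partial Q_z$ inside the four lines containing its sides. Hence $G|_{\partial\square_z}$ bounds a disc of area at most $F(I_z,J_z)+CW$.

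Consider the Voronoi cells of the net. Those centred within $W^2/10$ of a cone point have total area $O(W^4)=O(e^r/W)$. The others are convex Euclidean polygons. There are $O(e^r/W^4)$ of them, each of perimeter $O(W^2)$.

Place a coordinate grid of mesh $W$ in each polygon. The complete squares cover all of $Z$ except a set of area $O(e^r/W)$. Replace $G$ on each complete square by the disc just constructed. Averaging over translates of the grids gives
$$a_h(\phi)\le W^{-2}\int_ZF(I_z,J_z)\,dz+Ce^r/W.$$

**Step 3: every competitor fills every square.** Let $\iota=(\iota_1,\iota_2):\tilde Z\to\tilde X\times\tilde Y$ be the equivariant lift of a competitor. It lies at finite distance from $G$. Let $Z'\subset\tilde Z$ be the set of points at distance more than $2KW$ from all cone points. Put $D=\sqrt W$ and $\omega_z=\omega_{Q_z}$. We claim that
$$F(I_z,J_z)\le\int_{\tilde Z}(\omega_z\circ\iota)\,d\mathrm{area}_{\iota^*h}\qquad(z\in Z').\tag{4.6}$$

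Use the Fermi coordinates of $\lambda_z\times\mu_z$. For $\zeta\notin K\square_z$, let $\zeta'$ be the point where the geodesic $[z,\zeta]$ leaves $K\square_z$. Suppose that $\zeta'$ lies on the top side. If $K$ is large enough, (4.5) gives $t_1(G_1\zeta')\ge\max I_z+W$, whereas $t_1(G_1z)\le\max I_z$.

The point $G_1\zeta'$ is within $C$ of the geodesic $[G_1z,G_1\zeta]$, and $t_1$ is monotone along every hyperbolic geodesic. Hence
$$t_1(G_1\zeta)\ge\max I_z+W-C\ge\max I_z+1.$$
The function $t_1$ extends continuously to $\tilde X\cup\partial\tilde X$, with values in $[-\infty,\infty]$. The map $G_1$ is proper, and $\iota_1$ is at finite distance from it. Consequently $t_1(\iota_1\zeta)>\max I_z$ for all such $\zeta$ far enough from $z$.

The other three sides are treated in the same way. So, on the boundary of a sufficiently large disc about $z$, the point $t(\iota\zeta)$ lies in the open half-plane beyond the side of $Q_z$ that corresponds to the side containing $\zeta'$. The map $\zeta\mapsto\zeta'$ has degree one. Therefore $t\circ\iota$ winds $\pm1$ times around $Q_z$, and Lemma 3.1 gives (4.6).

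**Step 4: the weights barely overlap.** We claim that for every $\xi\in\tilde X\times\tilde Y$,
$$\int_{Z'}\omega_z(\xi)\,dz\le W^2+CDW.\tag{4.7}$$
Write $t^z,s^z,b^z$ for the values at $\xi$ of the functions $t,s,b$ attached to $Q_z$. Only points $z$ with $t^z\in Q_z$ contribute.

First consider those with $s^z\le2D$. By (4.5), there is $\zeta_z\in\square_z$ with $d(G\zeta_z,\xi)\le CD$. If also $b^z\le D$, we may take $\zeta_z\in\partial\square_z$. By (4.1), all the points $\zeta_z$ lie within $CD$ of one of them, say $\zeta_0$. The $3W$-neighbourhood of $\zeta_0$ is Euclidean.

So these points $z$ lie in a square of side $W+CD$ about $\zeta_0$. Those with $b^z\le D$ lie within $CD$ of $\partial\square_{\zeta_0}$. Their total contribution is at most
$$(W+CD)^2(1+C/D)+CDW\le W^2+C'DW.$$

Next consider those with $n\le s^z<n+1$, for an integer $n\ge2D-1$. They satisfy $d(Gz,\xi)\le C(W+n)$, so by (4.1) they lie in a ball of radius $C(W+n)$. By (4.4), their total contribution is at most
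$$C\sum_{n\ge2D-1}W^4e^{C(W+n)/W^2}e^{D-n}\le CW^4e^{-D/2}\le C.$$
This proves (4.7).

Now integrate (4.6) over a fundamental domain for $\pi_1S$ in $Z'$. Since $\omega_{\gamma z}(\iota(\gamma\zeta))=\omega_z(\iota(\zeta))$, we may instead integrate $\zeta$ over a fundamental domain and $z$ over all of $Z'$. By (4.7),
$$\int_{Z'/\pi_1S}F(I_z,J_z)\,dz\le W^2(1+CW^{-1/2})\operatorname{area}_h(\iota),$$
where the last area is that of the closed surface. The omitted part of $Z$ has area $O(W^2)$, and $F(I_z,J_z)\le CW^2$. The lower bound follows. ∎

## 5. Averages along leaves

Let $\mathcal F_T$ be the set of continuous functions $f$ on $PX$ such that $|f|\le1$ and
$$|f(v)-f(v')|\le(1+d)/T$$
whenever, for some choice of lifts, the endpoints of $I_v$ are within $d$ of those of $I_{v'}$. By (3.2), $f_T(\cdot,v_2)/C\in\mathcal F_T$ for every $v_2$.

If two segments $I,I'$ have endpoints within $O(1)$, their arclength parametrizations stay $O(1)$ apart. Hence
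$$\langle f,I\rangle-\langle f,I'\rangle=O(T+|I|/T)\qquad(f\in\mathcal F_T).\tag{5.1}$$

Let $\nu$ be carried by one of the fixed train tracks, with weight vector $w(\nu)$. Realize $\nu$ by foliated bands of these widths. For a finite train path $P$, let $|P|$ be its number of branches and $w(P)$ its vector of branch counts. Let $\bar P$ be the geodesic segment joining the ends of a lift of $P$.

**Lemma 5.1.** Let $f\in\mathcal F_T$, and let $\nu,\nu'$ be laminations of length $O(1)$ carried by the same track.

(a) We have $|\langle f,\nu\rangle-\langle f,\nu'\rangle|\le C(T^{-1}+T^4\|\nu-\nu'\|)$.

(b) If $P$ is a segment of a nonsingular leaf of $\nu$ and $0\le t\le C|P|$, then
$$|\langle f,\bar P\rangle-t\langle f,\nu\rangle|\le C\big(|P|/T+T^4|w(P)-t\,w(\nu)|+T^6\big).$$

*Proof.* Both statements are trivial for bounded $T$, so assume that $T$ is large. Put $n=\lceil T^2\rceil$.

Let $p=(e_1,\dots,e_n)$ be a train path, lifted to the universal cover. Measure position in each band from its left side. A leaf at position $x$ in $e_j$ continues into $e_{j+1}$ exactly when $x+\varepsilon_j\in[0,w(e_{j+1})]$, and its new position is $x+\varepsilon_j$. Here $\varepsilon_j$ is $0$ or $\pm w(e_j')$, according to the shape of the switch, and $e_j'$ is the third branch at that switch. So the mass of leaves following $p$ is
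$$M_p(w)=\operatorname{length}\bigcap_{j=1}^n\big([0,w(e_j)]-\varepsilon_1-\dots-\varepsilon_{j-1}\big).$$
This expression is defined for all nonnegative weights. It is homogeneous and $Cn$-Lipschitz.

Let $\#_p(P)$ be the number of occurrences of $p$ in $P$, in either direction. It equals the number of lifts of $P$ containing the chosen lift of $p$, counted with multiplicity if the leaf is closed. Discard the $O(n)$ lifts that have an endpoint in one of the lifted branches $e_j,e_j'$. The remaining lifts do not cross each other, and they satisfy the switch conditions along $p$. So the formula applies to them. Their weights differ from $w(P)$ by $O(n)$. Thus
$$\#_p(P)=M_p(w(P))+O(n^2).\tag{5.2}$$

Only $O(n)$ paths $p$ occur in the nonsingular leaves of a given lamination. Indeed, the singular leaf segments of length $n$ issuing from the cusps cut the ties at $O(n)$ points, and the itinerary is constant between these points.

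Summing over unoriented paths $p$ with $n$ branches, we have
$$\begin{aligned}
\langle f,\nu\rangle&=\frac1n\sum_pM_p(w(\nu))\,\langle f,\bar p\rangle+O(1/T),\\
\langle f,\bar P\rangle&=\frac1n\sum_p\#_p(P)\,\langle f,\bar p\rangle+O(|P|/T+n).
\end{aligned}\tag{5.3}$$
To see this, cut a leaf into consecutive blocks of $n$ branches, in each of the $n$ possible ways. Project the division points to the corresponding geodesic. The projected segments partition that geodesic, apart from end pieces of length $O(n)$ in the case of $\bar P$. By (5.1), replacing a projected segment by $\bar p$ costs $O(T)$, which is $O(1/T)$ per branch. Now average over the $n$ cuttings and, for $\nu$, integrate against the transverse measure.

Since $|\langle f,\bar p\rangle|\le Cn$ and only $O(n)$ paths contribute, (a) and (b) follow from (5.2), (5.3) and the Lipschitz bound on $M_p$. ∎

**Corollary 5.2.** The function $\mathcal A_h$ is Hölder continuous with exponent $1/9$ on $\mathcal P_X\times\mathcal P_Y$.

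*Proof.* Suppose that $\nu,\nu'$ have bounded length, are carried by one track, and satisfy $\|\nu-\nu'\|\le1$. By (3.3) and Lemma 5.1(a),
$$|\mathcal A_h(\nu,\mu)-\mathcal A_h(\nu',\mu)|\le C\big(T^{-1/2}+T^4\|\nu-\nu'\|\big).$$
Take $T=\|\nu-\nu'\|^{-2/9}$. In general, identify $\mathcal{ML}$ piecewise linearly with $\mathbb R^N$, and split the segment from $\nu$ to $\nu'$ into boundedly many pieces, each carried by one track. The second variable is treated in the same way. ∎

## 6. Proof of Theorem C

Put $\delta=\kappa_0/(9N+27)$. For a mapping class $\phi$, set
$$T=e^{\delta r},\qquad W=T^2,\qquad L=e^r/T^3,\qquad H=T^9 .$$
Thus $H^{N+3}=e^{\kappa_0r}$. Call $\phi$ *good* if $r$ exceeds a large constant, (2.3) holds, and every essential simple closed curve $\gamma$ satisfies
$$\ell_X(\gamma)\le H\ \Rightarrow\ i(\gamma,\lambda_\phi)\ge H^{-N-1},\qquad\ell_Y(\gamma)\le H\ \Rightarrow\ i(\gamma,\mu_\phi)\ge H^{-N-1}.\tag{6.1}$$

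**Lemma 6.1.** The classes that are not good form a sparse set.

*Proof.* By symmetry it suffices to treat the first condition in (6.1). Let $\ell_X(\gamma)\le H'$, where $H'\ge1$. On each full-dimensional piece in Dehn–Thurston coordinates, $i(\gamma,\cdot)$ is a linear form. This form has three properties:

- Its coefficients lie in $\frac12\mathbb Z$, since even integral points are multicurves.
- Its coefficients are $O(H')$, by (2.1).
- It is nonzero, since laminations crossing $\gamma$ are dense.

There are $O(H'^N)$ such forms. Therefore
$$m_X\{\nu:\ i(\gamma,\nu)\le2\varepsilon\text{ for some simple }\gamma\text{ with }\ell_X(\gamma)\le H'\}\le CH'^N\varepsilon.$$

Take $H'=e^{9\delta R}$ and $\varepsilon=e^{-9\delta(R-1)(N+1)}$. Apply (2.2) to
$$\chi(\nu)=\max_{\ell_X(\gamma)\le H'}\big(2-i(\gamma,\nu)/\varepsilon\big)_+,$$
whose Lipschitz constant is $O(H'^{N+2})$. The number of classes with $R-1\le r\le R$ that violate the condition is then at most
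$$Ce^{NR}/H'+CH'^{N+2}e^{(N-\kappa_0)R}\le Ce^{(N-9\delta)R}.$$
Summing over integers $R$ proves the lemma. ∎

Fix a good class $\phi$, and use the notation of §4.

**Lemma 6.2.** For almost every $z\in Z$ and every $f\in\mathcal F_T$,
$$\langle f,I_z^L\rangle=L\langle f,\lambda\rangle+O(L/T).$$

*Proof.* Realize $\lambda$ by bands over one of the fixed tracks. There is a segment $P$ of a nonsingular leaf, with $|P|$ comparable to $L$, such that the ends of $\bar P$ are within $O(1)$ of those of $I_z^L$.

*Cutting $P$ into loops.* Divide the central tie of each band into intervals of transverse measure at most $\eta=T^8e^{-r}$. A *state* is such an interval together with a direction of crossing. We can do this with $O(1/\eta)$ states.

Starting at the first crossing of $P$, follow $P$ to its last crossing in the same state. If this portion is nontrivial, close it up along the tie. Then advance to the next crossing and repeat. Each state is used at most once. So all but $O(1/\eta)$ branches of $P$ are distributed among closed train paths $c$, each with a representative of transverse measure at most $\eta$.

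For each $c$, tilt the closing segment so that it is transverse to the ties. Then smooth all self-crossings, keeping the curve transverse to the ties. This changes the transverse measure by arbitrarily little. We obtain a carried simple multicurve $\gamma$ with
$$w(\gamma)=w(c),\qquad i(\gamma,\lambda)\le\eta,\qquad\ell_X(\gamma)\le C|c|.$$

*Each loop is nearly proportional to $\lambda$.* Put
$$t_c=e^r\,i(\phi\gamma,\mu)=i(\gamma,\mu^0_\phi)\le C|c|\le CL.$$
The vertical and horizontal foliations of $q'$ are $e^r\phi\lambda$ and $\mu$. Flat length is at most the sum of the intersection numbers with these two foliations. Hence
$$\ell_Y(\phi\gamma)\le C\big(e^ri(\gamma,\lambda)+i(\phi\gamma,\mu)\big)\le CT^8\le H.$$
By (6.1), applied to a component of $\phi\gamma$, we have $t_c\ge e^rH^{-N-1}$. The sum $t=\sum_ct_c$ is at most $C|P|$. So there are at most $CH^{N+1}$ loops.

Applying (2.3) with $\alpha=\phi\gamma$ gives $\|\gamma-t_c\lambda\|\le CHe^{(1-\kappa_0)r}$. Pass to weights and sum over the loops:
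$$|w(P)-t\,w(\lambda)|\le C\big(\eta^{-1}+H^{N+2}e^{(1-\kappa_0)r}\big)\le Ce^r/T^8=CL/T^5.$$
Since $T^{10}\le e^r$, Lemma 5.1(b) and (5.1) now give
$$\langle f,I_z^L\rangle=t\langle f,\lambda\rangle+O(L/T)\qquad\text{for all }f\in\mathcal F_T.\tag{6.2}$$

*Identifying $t$.* Let $f_q(v)$ be the $q$-distance between the ends of $I_v$, divided by $T$. Then $f_q/C\in\mathcal F_T$.

The point of $\lambda_z$ with arclength coordinate $u$ is within $O(1)$ of a point of the vertical leaf, say at height $y(u)$. That leaf is a $q$-geodesic. So at this point
$$Tf_q=y(u+T/2)-y(u-T/2)+O(1).$$
Integrating over $I_z^L$ and telescoping gives $\langle f_q,I_z^L\rangle=L+O(L/T)$. This holds for almost every $z$, so (4.2), with $L$ in place of $W$, gives $\langle f_q,\lambda\rangle=1+O(1/T)$. Applying (6.2) to $f_q/C$ now yields $t=L+O(L/T)$. ∎

*Proof of Theorem C.* Let $\phi$ be good. If $\operatorname{sys}(Z)<W^2=T^4$, some essential simple closed curve $\gamma$ has $\ell_X(\gamma)\le CT^4\le H$ and $i(\gamma,\lambda)\le T^4e^{-r}<H^{-N-1}$. This contradicts (6.1). So Proposition 4.1 applies. Since translation along vertical leaves preserves area, it gives
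$$a_h(\phi)=\frac1{W^2L}\int_Z\int_{-L/2}^{L/2}F(I_{z_y},J_{z_y})\,dy\,dz+O(e^r/T).\tag{6.3}$$

Call $z$ exceptional if it is joined to a cone point by a straight segment with horizontal part at most $W/2$ and vertical part at most $L/2$. The total cone angle is bounded, so exceptional points have area $O(WL)=O(e^r/T)$.

For any other $z$, there is a Euclidean rectangle of width $W$ and height $L$ centred at its lift. Since $Le^{-r}\le1$, the ends of $J_{z_y}$ are within $O(1)$ of those of $J_z$. By (3.1) and (3.2), we may therefore replace $J_{z_y}$ by $J_z$ throughout (6.3), at a cost of $O(e^r/T)$.

By Proposition 3.2,
$$F(I_{z_y},J_z)=\langle f_T,I_{z_y}\otimes J_z\rangle+O(W^2T^{-1/2}).$$
Now apply, in order, (4.3), Lemma 6.2 for the functions $f_T(\cdot,v_2)/C$, and (4.2):
$$\begin{aligned}
a_h(\phi)&=\frac1{WL}\int_Z\langle f_T,I_z^L\otimes J_z\rangle\,dz+O(e^rT^{-1/2})\\
&=\frac1W\int_Z\langle f_T,\lambda\otimes J_z\rangle\,dz+O(e^rT^{-1/2})\\
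&=e^r\langle f_T,\lambda\otimes\mu\rangle+O(e^rT^{-1/2}).
\end{aligned}$$
By (3.3), this equals $e^r\mathcal A_h(\lambda,\mu)+O(e^{(1-\delta/2)r})$. Lemma 6.1 completes the proof. ∎

## 7. Proof of Theorem A

Below, $\kappa>0$ depends only on $k$ and may decrease from line to line.

**Counting mapping classes.** Let
$$n'(A)=\#\{\phi:\ e^{r}\mathcal A_h(\lambda_\phi,\mu_\phi)\le A\}.$$
On $\mathcal P_X\times\mathcal P_Y$, take a partition of unity by $O(\varepsilon^{-2N})$ functions with Lipschitz constants $O(1/\varepsilon)$ and supports of diameter at most $\varepsilon$. The function $\mathcal A_h$ lies between $1/C$ and $C$. By Corollary 5.2, it varies by $O(\varepsilon^{1/9})$ on each support.

Replace $\mathcal A_h$ by its maximum and its minimum on each support, and apply (2.2). This gives
$$n'(A)=c_*A^N\int\mathcal A_h^{-N}\,dm_X\,dm_Y+O\big(\varepsilon^{1/9}A^N+\varepsilon^{-2N-1}A^{N-\kappa_0}\big).$$
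With $\varepsilon=A^{-\kappa_0/(2N+2)}$, the error is $O(A^{N-\kappa})$.

The integral equals $\mathcal B(h)$. To see this, write $\lambda=s\hat\lambda$ and $\mu=t\hat\mu$ with $\hat\lambda\in\mathcal P_X$ and $\hat\mu\in\mathcal P_Y$. The product Thurston measure is $d(s^N)\,d(t^N)\,dm_X\,dm_Y$. The conditions in (1.2) become
$$s\le1/\ell(\hat\lambda),\qquad t\le\ell(\hat\lambda)/\mathcal A_h(\hat\lambda,\hat\mu).$$
Integrating in $s$ and $t$ gives the claim. In particular, $\mathcal B(h)$ is positive, finite and independent of $\ell$.

By (2.4), only classes with $e^r\le CA$ can satisfy $a_h(\phi)\le A$ or be counted by $n'(2A)$. Among these, $O(A^{N-\kappa})$ are not good, and $O(A^{N/2})$ have $e^r\le\sqrt A$. For all the others, Theorem C gives
$$a_h(\phi)=e^r\mathcal A_h(\lambda_\phi,\mu_\phi)\big(1+O(A^{-\kappa})\big).$$
Comparing with $n'(A\pm CA^{1-\kappa})$, we obtain
$$\#\{\phi:\ a_h(\phi)\le A\}=c_*\mathcal B(h)A^N+O(A^{N-\kappa}).\tag{7.1}$$
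The constant $c_*$ does not depend on $h$. Taking $h=h_0$ and comparing with (1.1) for $\Sigma=S$ shows that $c_*=1/b_k$.

**Counting subgroups.** Now let $h$ be a metric on $\Sigma\times\Sigma$. By [LMN, Lemma 3.3], $\mathcal L^*(k)$ is the disjoint union, over $p_1,p_2\in C_g(k)$, of the double coset spaces
$$\mathrm{Deck}(p_2)\backslash\operatorname{Map}(S)/\mathrm{Deck}(p_1),$$
where $\phi$ corresponds to the map $(p_1,p_2\circ\phi)$. By homotopy lifting, the area of this class is $a_{\hat h}(\phi)$, with $\hat h=(p_1\times p_2)^*h$.

Fix $p_1,p_2$. Let $X$ and $Y$ be the pullbacks of a hyperbolic metric on $\Sigma$, so that the deck groups act freely by isometries. As in [LMN], we count double cosets by Burnside's lemma. The identity pair contributes (7.1), for the metric $\hat h$.

Suppose that $\phi\theta_1=\theta_2\phi$ for a pair of deck transformations $(\theta_1,\theta_2)\neq(1,1)$. By uniqueness, the Teichmüller map in the class $\phi$ conjugates $\theta_1$ to $\theta_2$. So the two have the same order $m\ge2$. The map descends, with the same dilatation, to a map $X/\langle\theta_1\rangle\to Y/\langle\theta_2\rangle$.

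These quotients have genus $k'\ge2$, with $6k'-6=N/m$. Each mapping class between them has at most $m$ lifts. By (2.4), and by (2.2) in genus $k'$, the pair $(\theta_1,\theta_2)$ fixes only $O(A^{N/2})$ classes with $a_{\hat h}(\phi)\le A$.

Hence the number of double cosets of area at most $A$ is
$$\frac{\mathcal B(\hat h)}{|\mathrm{Deck}(p_1)|\,|\mathrm{Deck}(p_2)|\,b_k}\,A^N+O(A^{N-\kappa}).$$
Summing over the finitely many pairs $(p_1,p_2)$ proves Theorem A, with the constant (1.3). ∎
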